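\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\roman*)}}
\setlist[enumerate,2]{label=\textup{(\alph*)}}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\dd}{\mathrm d}
\newcommand{\bff}{{\bm f}}
\newcommand{\dm}{d_{\mathrm m}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}

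\title{Non-polar points and martingale dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hino proved that a balance between energy measures and relative capacities
forces a symmetric diffusion to have AF-martingale dimension one. We give a
short proof of a stronger statement. For every strongly local regular
Dirichlet form, the matrices of energy densities have rank at most one almost
everywhere on the set of points of positive capacity. Hino's hypotheses imply
that this set carries all energy measures. The rank bound follows from Fatou's
lemma and an elementary inequality for determinants of matrix fields in the
plane, which we prove. No blow-up is needed, and several of the original
hypotheses turn out to be superfluous.
\end{abstract}

\section{Introduction}

The martingale dimension $\dm$ of a symmetric diffusion counts the martingales
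needed to represent all of its martingale additive functionals of finite
energy as stochastic integrals. It equals $d$ for Brownian motion on $\R^d$.
On a fractal it can be much smaller than the Hausdorff dimension, and it is
usually hard to compute.

Kusuoka~\cite{Ku89} showed that $\dm=1$ on Sierpinski gaskets.
Hino~\cite{Hi08,Hi13} extended this to p.c.f.\ self-similar sets and bounded
$\dm$ by the spectral dimension on Sierpinski carpets. Beyond the self-similar
setting, Murugan~\cite{Mu24} identified $\dm$ with Cheeger's analytic
dimension under Gaussian heat kernel bounds. Eriksson-Bique and
Murugan~\cite{EM25} proved the energy image density conjecture and deduced
that $\dm$ is finite under sub-Gaussian bounds. Chen and Murugan~\cite{CM26}
bounded $\dm$ by a spectral dimension, assuming volume doubling, a Poincar\'e
inequality and a capacity upper bound.

The criterion of Hino~\cite{Hi25}, restated below as Theorem~\ref{th:main},
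needs no information on volumes or heat kernels. It gives $\dm=1$ from
scale-invariant comparisons between capacities and energies of harmonic
functions on small cells. Its proof selects cells on which two harmonic
functions have a nearly scalar energy matrix, rescales these functions, and
passes to weak limits of image measures. One then shows that the limit is
absolutely continuous and reaches a contradiction with logarithmic cutoff
functions.

Our purpose is to prove this theorem without any of these steps. We show that
the rank of an energy matrix is at most one almost everywhere on the set of
non-polar points, for an arbitrary strongly local regular Dirichlet form
(Theorem~\ref{th:rank}). The idea is as follows. Fix a pair $\bff=(f_1,f_2)$
from a suitable dense class. Let $\sigma$ be the smaller eigenvalue of its
matrix of energy densities with respect to a dominating measure $\nu$, and let
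$D_r(z)$ be $r^{-2}$ times the energy of $\bff$ on $\{|\bff-z|<r\}$. An
integration by parts in the plane gives
\[
 \sup_{r>0}\int\sigma(x)\,D_r(\bff(x))\,\nu(\dd x)<\infty .
\]
On the other hand, $D_r(z)$ controls the energy of a bump function of $\bff$
centered at $z$. Apart from countably many values of $\bff(x)$, it follows
that $D_r(\bff(x))\to\infty$ as $r\to0$ when $x$ is non-polar. Fatou's lemma
then forces $\sigma=0$ almost everywhere on the non-polar points.

The balance conditions are needed only to see that polar points carry no
energy. For this, point capacities need to be positive, but no uniform lower
bound is required. This confirms the expectation, expressed in the
introduction of~\cite{Hi25}, that the uniform bound can be relaxed. It also
makes the examples of~\cite{Hi25} immediate, since they have no polar points.

Several ingredients come from earlier work. Images of energy measures were
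studied by Bouleau and Hirsch~\cite{BH91}, and the idea of confronting a
planar image with the capacity of points is Hino's~\cite{Hi13,Hi25}. The
observation that functions in the domain of the generator produce image
measures whose divergence is a finite measure is used in~\cite{EM25}. The
planar inequality (Lemma~\ref{lem:det}) is not new. For the positive
semidefinite fields to which we apply it, it is the two-dimensional case of
Serre's compensated integrability~\cite{Se18}; see \cite{GRS24} and
\cite[Section~1.2]{DP26} for non-symmetric versions and the sharp constant.
Finally, Lemmas~\ref{lem:polar}--\ref{lem:core} have counterparts in
\cite[Sections~3 and~4]{Hi25}. All of our lemmas are proved here. We take for
granted only textbook facts on Dirichlet forms and the identification of $\dm$
with the index~\cite{Hi10}.

Section~\ref{sec:def} records these facts. Section~\ref{sec:results} contains
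the statements and the preliminary lemmas, Section~\ref{sec:proof} the proofs
of the theorems, and Section~\ref{sec:ex} the examples.

\subsection*{Notation}
\begin{itemize}
\item $B(z,r)$ is the open disc in $\R^2$ with center $z$ and radius $r$.
\item $\|\cdot\|_p$ is the $L^p$-norm, taken with respect to the reference
measure $\mu$ on the state space and the Lebesgue measure on $\R^2$.
\item $\osc_A f$ is the essential supremum of $f$ on $A$ minus its essential
infimum there.
\item $C^1_b(\R^m)$ consists of the $C^1$-functions that are bounded together
with their gradients.
\end{itemize}

\section{Martingale dimension and the index of a Dirichlet form}\label{sec:def}

Throughout, $K$ is a locally compact separable metrizable space, $\mu$ is a
Radon measure on $K$ with full support, and $(\cE,\cF)$ is a strongly local
regular symmetric Dirichlet form on $L^2(K,\mu)$. We write $\cE(f)=\cE(f,f)$
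and give $\cF$ the Hilbert norm $\|f\|_\cF=(\cE(f)+\|f\|_2^2)^{1/2}$. Let
$\cF_b=\cF\cap L^\infty(K,\mu)$. The capacity of $A\subset K$ is
\[
 \Cp_1(A)=\inf\{\|f\|_\cF^2\mid f\in\cF,\
 f\ge1\ \mu\text{-a.e.\ on a neighborhood of }A\}.
\]
It is countably subadditive, and ``q.e.'' means outside a set of zero
capacity. Elements of $\cF$ are always represented by quasi-continuous Borel
versions, which are unique up to q.e.\ equality. We take these versions
bounded for elements of $\cF_b$.

\begin{proposition}[{\cite[Section~2.1]{FOT11}}]\label{prop:cap}
Let $f\in\cF$.
\begin{enumerate}
\item If $f\ge c$ $\mu$-a.e.\ on an open set, then $f\ge c$ q.e.\ on that set.
\item $\Cp_1(\{|f|>t\})\le t^{-2}\|f\|_\cF^2$ for $t>0$.
\item If $f_k\to f$ in $\cF$, then a subsequence converges to $f$ q.e.
\end{enumerate}
\end{proposition}

Let $\nu_{f,g}$ be the mutual energy measure of $f,g\in\cF$, and let
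$\nu_f=\nu_{f,f}$.

\begin{proposition}[{\cite[Section~3.2]{FOT11}, \cite[Theorem~4.3.8]{CF12}}]
\label{prop:energy}
Let $f,g\in\cF$ and let $B$ be a Borel set.
\begin{enumerate}
\item $\nu_{f,g}$ is symmetric and bilinear in $(f,g)$, $\nu_f\ge0$,
$\nu_{f,g}(K)=2\cE(f,g)$, and $|\nu_{f,g}|(B)^2\le\nu_f(B)\nu_g(B)$.
\item $\nu_f(B)=0$ if $\Cp_1(B)=0$, or if $f$ is constant q.e.\ on $B$.
\item If $\Phi\in C^1_b(\R^m)$, $\Phi(0)=0$ and
$\bff=(f_1,\dots,f_m)\in\cF^m$, then $\Phi(\bff)\in\cF$ and
\[
 \dd\nu_{\Phi(\bff),g}=\sum_{j=1}^m\partial_j\Phi(\bff)\,\dd\nu_{f_j,g}.
\]
In particular, the Leibniz rule holds for products in $\cF_b$.
\end{enumerate}
\end{proposition}

Fix a finite \emph{minimal energy-dominant measure} $\nu$
\cite[Lemma~2.3]{Hi10}. This means that $\nu_f\ll\nu$ for all $f\in\cF$, and
that $\nu$ is absolutely continuous with respect to any other measure with
this property. The \emph{energy matrix} of $\bff=(f_1,\dots,f_N)\in\cF^N$ is
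\[
 \Gamma_\bff=\Bigl(\frac{\dd\nu_{f_i,f_j}}{\dd\nu}\Bigr)_{i,j=1}^N .
\]
We choose a Borel version that is symmetric and positive semidefinite
everywhere. By Proposition~\ref{prop:energy}~(i),
\begin{equation}\label{eq:cont}
 \bff\mapsto\Gamma_\bff\text{ is continuous from $\cF^N$ to
 $L^1(K,\nu;\R^{N\times N})$.}
\end{equation}
The \emph{index} of $(\cE,\cF)$ is the least $p\in\{0,1,\dots,\infty\}$ such
that each $\Gamma_\bff$ has rank at most $p$ $\nu$-a.e.

The \emph{AF-martingale dimension} $\dm$ is defined through the diffusion
associated with $(\cE,\cF)$. It is the least number of martingale additive
functionals of finite energy such that every functional of this kind is a sum
of stochastic integrals with respect to them \cite[Definition~3.3]{Hi10}. As
in~\cite{Hi25}, it enters only through the following result.

\begin{theorem}[{\cite[Theorem~3.4]{Hi10}}]\label{th:index}
$\dm$ is equal to the index of $(\cE,\cF)$.
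\end{theorem}

\section{Main results and preliminary lemmas}\label{sec:results}

For an open set $U$, let $\cF_U=\{v\in\cF\mid v=0\text{ q.e.\ on }K\setminus
U\}$. This is a closed subspace of $\cF$ by Proposition~\ref{prop:cap}~(iii).
A function $h\in\cF$ is \emph{harmonic} on $U$ if $\cE(h)\le\cE(h-v)$ for all
$v\in\cF_U$, or equivalently if $\cE(h,v)=0$ for all $v\in\cF_U$. For
$V\subset U$, put
\[
 \Cp(V;U)=\inf\{\cE(v)\mid v\in\cF_U,\
 v\ge1\ \mu\text{-a.e.\ on a neighborhood of }V\}.
\]
By the Markov property, both $\Cp_1$ and $\Cp(\,\cdot\,;U)$ can be computed
using only functions with values in $[0,1]$.

A \emph{partition} is a family of disjoint, non-empty, relatively compact open
sets, called \emph{cells}, whose union has a $(\mu+\nu)$-null complement. Such
a family is at most countable. The following conditions are those of
\cite[Assumption~3.2]{Hi25}.

\begin{assumption}\label{ass}\leavevmode
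\begin{enumerate}
\item[(A1)] $\cE(f)>0$ for some $f\in\cF$.
\item[(A2)] Partitions $\{U^{(n)}_\lambda\}_{\lambda\in\Lambda_n}$, $n\in\N$,
are given, and
\begin{enumerate}
\item each cell of level $n+1$ lies in a cell of level $n$;
\item for some metric $\mathsf d$ inducing the topology of $K$, and for each
compact set $S$, the supremum of the $\mathsf d$-diameters of the cells of
level $n$ that meet $S$ tends to $0$ as $n\to\infty$.
\end{enumerate}
\item[(A3)] There is $C>0$ such that each cell $U$, of any level, contains a
set $V$, closed in $K$, with the following properties for all $h\in\cF_b$
harmonic on $U$:
\begin{enumerate}
\item $\nu_h(U)\le C\nu_h(V)$;
\item $\Cp(V;U)(\osc_U h)^2\le C\nu_h(U)$;
\item $\Cp(V;U)\le C\Cp(\{x\};U)$ for q.e.\ $x\in V$.
\end{enumerate}
\item[(A3$'$)] There are $C>0$ and $J\in\N$ such that each cell $U$, of any
level, has an at most countable family of pairs $(F_\theta,O_\theta)$ with the
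following properties:
\begin{enumerate}
\item $F_\theta\subset O_\theta\subset U$, with $F_\theta$ compact, $O_\theta$
open and $0<\Cp(F_\theta;O_\theta)<\infty$;
\item the sets $F_\theta$ cover $U$ up to a set of zero capacity;
\item no point belongs to $O_\theta$ for more than $J$ indices $\theta$;
\item $\Cp(F_\theta;O_\theta)(\osc_{O_\theta}h)^2\le C\nu_h(O_\theta)$ for all
$h\in\cF_b$ harmonic on $U$;
\item $\Cp(F_\theta;O_\theta)\le C\Cp(\{x\};O_\theta)$ for q.e.\
$x\in F_\theta$.
\end{enumerate}
\end{enumerate}
\end{assumption}

\begin{theorem}[{Hino \cite[Theorem~3.3]{Hi25}}]\label{th:main}
If {\rm(A1)}, {\rm(A2)} and one of {\rm(A3)}, {\rm(A3$'$)} hold, then $\dm=1$.
\end{theorem}

We deduce this from a statement that requires none of these conditions. Let
\[
 P=\{x\in K\mid\Cp_1(\{x\})=0\}
\]
be the set of \emph{polar points}. It is a Borel set, because
$\{x\mid\Cp_1(\{x\})<t\}$ is open for every $t>0$. Note that $P$ itself may
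have positive capacity.

\begin{theorem}\label{th:rank}
For every $N\in\N$ and $\bff\in\cF^N$, the rank of $\Gamma_\bff$ is at most
one $\nu$-a.e.\ on $K\setminus P$. Consequently, $\dm=1$ if {\rm(A1)} holds
and $\nu_f(P)=0$ for all $f\in\cF$.
\end{theorem}

\begin{remark}
Our proof of Theorem~\ref{th:main} does not use (A2)~(a), (A3)~(b), or
(A3$'$)~(c) and~(d). From (A3)~(c) and (A3$'$)~(e) it uses only that the
right-hand side is positive q.e.\ whenever the left-hand side is positive.
\end{remark}

The first two lemmas are all that is needed for Theorem~\ref{th:rank}.

\begin{lemma}\label{lem:det}
Let $A=(a_{ij})\in C_c^\infty(\R^2;\R^{2\times2})$ satisfy
$a_{11},a_{22}\ge0$, and put $b_i=\partial_1a_{i1}+\partial_2a_{i2}$. Then
\[
 \int_{\R^2}\det A\,\dd z\le3\|b_1\|_1\|b_2\|_1 .
\]
\end{lemma}

\begin{proof}
Write $z=(s,t)$ and define
\begin{align*}
 u(s,t)&=\int_{-\infty}^s a_{12}(s',t)\,\dd s',&
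 B_1(s,t)&=\int_{-\infty}^s b_1(s',t)\,\dd s',\\
 v(s,t)&=\int_{-\infty}^t a_{21}(s,t')\,\dd t',&
 B_2(s,t)&=\int_{-\infty}^t b_2(s,t')\,\dd t'.
\end{align*}
Then $\nabla u=(a_{12},\,B_1-a_{11})$ and $\nabla v=(B_2-a_{22},\,a_{21})$.
Since $u$ vanishes for large $|t|$ and $v$ vanishes for large $|s|$, the field
$u\nabla v$ has compact support. Its curl
$\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$ therefore has integral
zero. This says that $\int a_{12}a_{21}=\int(B_1-a_{11})(B_2-a_{22})$, that
is,
\begin{equation}\label{eq:three}
 \int\det A=\int a_{11}B_2+\int a_{22}B_1-\int B_1B_2 .
\end{equation}
We have
\[
 |B_1(s,t)|\le\beta_1(t):=\int_\R|b_1(s',t)|\,\dd s',\qquad
 |B_2(s,t)|\le\beta_2(s):=\int_\R|b_2(s,t')|\,\dd t',
\]
and $\int_\R\beta_i=\|b_i\|_1$. Thus the last term of \eqref{eq:three} is at
most $\|b_1\|_1\|b_2\|_1$. Integrating $a_{11}=B_1-\partial_2u$ in $t$ gives
$\int_\R a_{11}(s,t)\,\dd t\le\|b_1\|_1$ for every $s$. As $a_{11}\ge0$,
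\[
 \int a_{11}B_2\le\int_\R\beta_2(s)\int_\R a_{11}(s,t)\,\dd t\,\dd s
 \le\|b_1\|_1\|b_2\|_1 .
\]
The middle term is estimated in the same way, with the variables exchanged.
\end{proof}

Let $\cD$ be the linear space of those $f\in\cF_b$ for which there is
$M_f<\infty$ with
\begin{equation}\label{eq:D}
 |\cE(f,u)|\le M_f\|u\|_\infty\qquad\text{for all }u\in\cF_b .
\end{equation}

\begin{lemma}\label{lem:dense}
$\cD$ is dense in $\cF$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_c(K)$ and $f=G_1\varphi$, where $G_1$ is the $1$-resolvent.
Being symmetric and Markovian, $G_1$ contracts the $L^\infty$- and
$L^1$-norms. Since $\cE(f,u)=\int(\varphi-f)u\,\dd\mu$, we get $f\in\cD$. If
$u$ is orthogonal in $\cF$ to all such $f$, then $\int\varphi u\,\dd\mu=0$ for
all $\varphi\in C_c(K)$, so $u=0$.
\end{proof}

The remaining lemmas connect Assumption~\ref{ass} with the set $P$. The last
two are needed only for (A3).

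\begin{lemma}\label{lem:polar}
If $O$ is open and $x\in P\cap O$, then $\Cp(\{x\};O)=0$.
\end{lemma}

\begin{proof}
By regularity there is $\chi\in\cF\cap C_c(K)$, supported in $O$, with
$0\le\chi\le1$ and $\chi=1$ near $x$. Since $x\in P$, there are $u_k\to0$ in
$\cF$ with $0\le u_k\le1$ and $u_k=1$ $\mu$-a.e.\ near $x$. We may assume that
$u_k\to0$ q.e., hence $\nu_\chi$-a.e. The Leibniz rule and dominated
convergence give
\[
 \Cp(\{x\};O)\le\cE(\chi u_k)
 \le\int_K\chi^2\,\dd\nu_{u_k}+\int_K u_k^2\,\dd\nu_\chi\to0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:harm}
Let $U$ be a non-empty relatively compact open set, $f\in\cF\cap C_c(K)$,
$\delta>0$, and $\osc_Uf\le\delta$. Then there is $u\in\cF_U$ such that
$\|u\|_\infty\le2\delta$ and $f-u$ is harmonic on $U$.
\end{lemma}

\begin{proof}
Choose $T\in C^1_b(\R)$ with $T(0)=0$, $0\le T'\le1$ and
$\osc_\R T\le2\delta$, such that $T'=1$ on an interval containing $f(U)$. For
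$v\in\cF_U$, put $\hat v=T(f)-T(f-v)$. Then $\hat v\in\cF_U$ and
$|\hat v|\le2\delta$. On $U$, the function $f-\hat v$ differs from $T(f-v)$ by
a constant. On $K\setminus U$, it equals $f-v$ q.e.
Proposition~\ref{prop:energy} therefore gives $\nu_{f-\hat v}\le\nu_{f-v}$ on
both sets, so $\cE(f-\hat v)\le\cE(f-v)$.

Hence the functional $v\mapsto\cE(f-v)$ on $\cF_U$ has a minimizing sequence
in the closed convex set $\{v\in\cF_U\mid\|v\|_\infty\le2\delta\}$. This
sequence is bounded in $\cF$ because $\mu(U)<\infty$. Any weak limit point $u$
belongs to the same set, and it is a minimizer by weak lower semicontinuity.
\end{proof}

\begin{lemma}\label{lem:core}
Assume {\rm(A3)}. If $U$ is a cell and $h\in\cF_b$ is harmonic on $U$, then
$\nu_h(U)\le C\nu_h(U\setminus P)$.
\end{lemma}

\begin{proof}
By (A3)~(a), it suffices to show that $\nu_h(V\cap P)=0$. If $\Cp(V;U)>0$,
then $V\cap P$ has zero capacity by (A3)~(c) and Lemma~\ref{lem:polar}, and we
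are done. Suppose that $\Cp(V;U)=0$. Then there are $e\in\cF_U$ of arbitrarily
small energy with $0\le e\le1$ and $e=1$ q.e.\ on $V$. Since $eh\in\cF_U$, we
have $0=2\cE(h,eh)=\int e\,\dd\nu_h+\int h\,\dd\nu_{e,h}$. Therefore
\[
 \nu_h(V)\le\int_K e\,\dd\nu_h\le2\|h\|_\infty\cE(e)^{1/2}\cE(h)^{1/2},
\]
and $\nu_h(V)=0$.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:rank}]
In the first three steps we fix $\bff=(f_1,f_2)\in\cD^2$. Let $\sigma(x)\ge0$
be the smaller eigenvalue of $\Gamma_\bff(x)$, and put
\[
 m=\nu_{f_1}+\nu_{f_2}=(\tr\Gamma_\bff)\,\nu,\qquad
 D_r(z)=r^{-2}\,m(\{|\bff-z|<r\})\quad(z\in\R^2,\ r>0).
\]

\textbf{Step 1 (An integral bound for $D_r$).} We claim that
\begin{equation}\label{eq:upper}
 \sup_{r>0}\int_K\sigma(x)\,D_r(\bff(x))\,\nu(\dd x)<\infty .
\end{equation}
Fix a non-negative $\rho\in C_c^\infty(\R^2)$ that equals $1$ on $B(0,2)$. Put
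$\rho_r(z)=r^{-2}\rho(z/r)$ and
\[
 A(z)=\int_K\rho_r(z-\bff(x))\,\Gamma_\bff(x)\,\nu(\dd x).
\]
This matrix field is smooth and positive semidefinite. It has compact support
because $\bff$ is bounded. Define $b_1,b_2$ as in Lemma~\ref{lem:det}.

Let $\varphi\in C_c^\infty(\R^2)$ satisfy $|\varphi|\le1$, and put
$\psi(w)=\int\varphi(z)\rho_r(z-w)\,\dd z$. Then $|\psi|\le\|\rho\|_1$. By
Fubini's theorem and the chain rule,
\[
 -\int_{\R^2}\varphi b_i\,\dd z
 =\sum_{j=1}^2\int_{\R^2}a_{ij}\,\partial_j\varphi\,\dd z
 =\sum_{j=1}^2\int_K\partial_j\psi(\bff)\,\dd\nu_{f_i,f_j}
 =2\cE\bigl(f_i,\psi(\bff)-\psi(0)\bigr).
\]
Hence \eqref{eq:D} gives $\|b_i\|_1\le4M_{f_i}\|\rho\|_1$. By
Lemma~\ref{lem:det}, $\int\det A\,\dd z$ is bounded above independently of
$r$.

Since $\Gamma_\bff\ge\sigma I$, the smaller eigenvalue of $A(z)$ is at least
$\int\rho_r(z-\bff)\sigma\,\dd\nu$. The larger one is at least
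$\frac12\tr A(z)=\frac12\int\rho_r(z-\bff)\,\dd m$. Thus
\[
 2\det A(z)\ge\int_K\int_K\rho_r(z-\bff(x))\,\rho_r(z-\bff(y))\,
 \sigma(x)\,m(\dd y)\,\nu(\dd x).
\]
If $|\bff(x)-\bff(y)|<r$, both factors $\rho_r$ are equal to $r^{-2}$ for all
$z\in B(\bff(x),r)$. Integrating in $z$, we obtain
\[
 2\int_{\R^2}\det A\,\dd z\ge\pi\int_K\sigma(x)\,D_r(\bff(x))\,\nu(\dd x),
\]
which proves \eqref{eq:upper}.
\smallskip

\textbf{Step 2 (Divergence of $D_r$ at non-polar points).} Let
\[
 Z=\{0\}\cup\{z\in\R^2\mid\mu(\{\bff=z\})>0\}.
\]
This set is at most countable because $\mu$ is $\sigma$-finite. We claim that
\begin{equation}\label{eq:lower}
 \lim_{r\to0}D_r(\bff(x))=\infty
 \qquad\text{if }x\notin P\text{ and }\bff(x)\notin Z .
\end{equation}
Put $z=\bff(x)$, and suppose that $D_{r_k}(z)$ is bounded for some sequence
$r_k\to0$ with $r_k<|z|/2$. Take a smooth $\chi\colon\R^2\to[0,1]$, supported
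in $B(0,1)$, with $\chi(0)=1$, and put $u_k=\chi((\bff-z)/r_k)$. By
Proposition~\ref{prop:energy}~(iii), $u_k\in\cF$ and
\[
 2\cE(u_k)\le\|\nabla\chi\|_\infty^2\,D_{r_k}(z).
\]
Moreover, $u_k\le2|\bff|/|z|\in L^2(K,\mu)$, and $u_k\to0$ $\mu$-a.e.\ since
$z\notin Z$. So $(u_k)$ is bounded in $\cF$ and tends to $0$ in $L^2(K,\mu)$.
It therefore tends to $0$ weakly in $\cF$.

As $x\notin P$, all quasi-continuous versions of an element $u\in\cF$ have the
same value at $x$. Proposition~\ref{prop:cap}~(ii) gives
$u(x)^2\Cp_1(\{x\})\le\|u\|_\cF^2$, so evaluation at $x$ is a bounded linear
functional on $\cF$. Hence $u_k(x)\to0$. But each $u_k$ is quasi-continuous
and $u_k(x)=\chi(0)=1$. This contradiction proves \eqref{eq:lower}.
\smallskip

\textbf{Step 3 (Vanishing of the determinant).} By \eqref{eq:upper},
\eqref{eq:lower} and Fatou's lemma, $\sigma=0$ $\nu$-a.e.\ outside
$P\cup\bff^{-1}(Z)$. Since $Z$ is at most countable,
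Proposition~\ref{prop:energy}~(ii) gives $m(\bff^{-1}(Z))=0$. So $\sigma=0$
$\nu$-a.e.\ on $\bff^{-1}(Z)$ too. We conclude that
\begin{equation}\label{eq:det}
 \det\Gamma_\bff=0\qquad\nu\text{-a.e.\ on }K\setminus P .
\end{equation}

\textbf{Step 4 (Arbitrary functions).} By Lemma~\ref{lem:dense} and
\eqref{eq:cont}, the energy matrix of any pair in $\cF^2$ is a $\nu$-a.e.\
limit of energy matrices of pairs in $\cD^2$. Thus \eqref{eq:det} holds for
all $\bff\in\cF^2$. Now let $\bff\in\cF^N$. At $\nu$-a.e.\ $x\in K\setminus
P$, all principal $2\times2$ minors of the positive semidefinite matrix
$\Gamma_\bff(x)$ vanish. It is then the Gram matrix of vectors any two of
which are linearly dependent, so its rank is at most one.

Finally, if $\nu_f(P)=0$ for all $f\in\cF$, then every $\Gamma_\bff$ vanishes
$\nu$-a.e.\ on $P$, and the index is at most one. Under (A1) it is not zero.
Theorem~\ref{th:index} gives $\dm=1$.
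\end{proof}

\begin{remark}
Since $\int_{\R^2}D_r(z)\,\dd z=\pi m(K)$, Step~2 and Fatou's lemma show that
$\bff(K\setminus P)$ is Lebesgue-null. One could therefore also obtain
\eqref{eq:det} from the energy image density theorem of~\cite{EM25}, whose
proof rests on the structure theorem of De~Philippis and Rindler~\cite{DR16}.
Step~1 makes both results unnecessary.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:rank}, it suffices to show that $\nu_f(P)=0$ for all
$f\in\cF$.
\smallskip

\textbf{Case 1 (Condition (A3$'$)).} Let $U$ be a cell of level one. By
(A3$'$)~(a), (e) and Lemma~\ref{lem:polar}, each set $P\cap F_\theta$ has zero
capacity. By (A3$'$)~(b), so does $P\cap U$. Thus $\nu_f(P\cap U)=0$. There
are at most countably many such cells, and they cover $K$ up to a $\nu$-null
set. Hence $\nu_f(P)=0$.
\smallskip

\textbf{Case 2 (Condition (A3)).} By \eqref{eq:cont}, the regularity of
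$(\cE,\cF)$ and the inner regularity of $\nu_f$, it suffices to prove that
$\nu_f(S)=0$ when $f\in\cF\cap C_c(K)$ and $S\subset P$ is compact and
non-empty.

Let $\mathcal U_n$ be the family of cells of level $n$ that meet $S$, and let
$W_n$ be their union. Then $\nu_f(S\setminus W_n)=0$. By (A2)~(b), $W_n$ lies
within a distance of $S$ that tends to $0$, so $\nu_f(W_n\setminus S)\to0$.
Since $f$ is uniformly continuous, (A2)~(b) also provides positive numbers
$\delta_n\to0$ such that $\osc_Uf\le\delta_n$ for all $U\in\mathcal U_n$. For
each $U\in\mathcal U_n$, let $u_U$ be given by Lemma~\ref{lem:harm} with
$\delta=\delta_n$. We first show that
\begin{equation}\label{eq:eps}
 \varepsilon_n:=\sum_{U\in\mathcal U_n}\cE(u_U)\to0
 \qquad\text{as }n\to\infty .
\end{equation}

Let $v=\sum u_U$, where the sum runs over a finite subfamily of
$\mathcal U_n$. The cells are disjoint, so $\|v\|_\infty\le2\delta_n$, and the
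summands are $\cE$-orthogonal by Proposition~\ref{prop:energy}~(i) and~(ii).
Harmonicity of $f-u_U$ gives $\cE(u_U)=\cE(f,u_U)$. Hence
$\cE(v)=\sum\cE(u_U)=\cE(f,v)$, and in particular $\cE(v)\le\cE(f)$. For any
$g\in\cD$, it follows that
\[
 \sum\cE(u_U)=\cE(f-g,v)+\cE(g,v)
 \le\cE(f-g)^{1/2}\cE(f)^{1/2}+2M_g\delta_n .
\]
The right-hand side does not depend on the subfamily, so it bounds
$\varepsilon_n$. Letting $n\to\infty$ and then $g\to f$, as
Lemma~\ref{lem:dense} allows, we get \eqref{eq:eps}.

Now apply Lemma~\ref{lem:core} to $h=f-u_U$. Using $S\subset P$, and using the
inequality $\nu_{a+b}\le2\nu_a+2\nu_b$ twice, we find
\[
 \nu_f(U)\le2C\nu_h(U\setminus S)+4\cE(u_U)
 \le4C\nu_f(U\setminus S)+(8C+4)\cE(u_U).
\]
Summation over $U\in\mathcal U_n$ yields
\[
 \nu_f(S)\le\nu_f(W_n)\le4C\nu_f(W_n\setminus S)+(8C+4)\varepsilon_n .
\]
The right-hand side tends to $0$, so $\nu_f(S)=0$.
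\end{proof}

\section{Examples}\label{sec:ex}

In concrete cases one can usually apply Theorem~\ref{th:rank} directly,
without constructing partitions.

\begin{corollary}\label{cor}
Assume {\rm(A1)}. If every element of $\cF$ is essentially bounded on compact
sets, then $\dm=1$.
\end{corollary}

\begin{proof}
Suppose that $x\in P$. Choose $u_k\ge0$ with $\|u_k\|_\cF\le2^{-k}$ and
$u_k\ge1$ $\mu$-a.e.\ near $x$. Then $\sum_ku_k$ belongs to $\cF$. Since $\mu$
has full support, this function is essentially unbounded on every neighborhood
of $x$, contrary to the hypothesis. So $P$ is empty, and Theorem~\ref{th:rank}
applies.
\end{proof}

The hypothesis holds whenever all elements of $\cF$ have continuous versions.
This is so for the three classes treated in \cite[Section~5]{Hi25}: p.c.f.\
self-similar sets with regular harmonic structures, inhomogeneous Sierpinski
gaskets, and the standard planar Sierpinski carpet. It is also so for every
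strongly local regular Dirichlet form obtained from a resistance form as in
\cite[Chapter~9]{Ki12}. All such forms, if non-zero, have AF-martingale
dimension one.

\end{document}
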